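\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\operatorname{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\up}{\underline{\mathfrak{p}}}
\newcommand{\PG}{\tilde{\mathcal{P}}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcounter{envcount}
\newcommand{\head}[1]{\par\bigskip\noindent\refstepcounter{envcount}\textbf{(\theenvcount)\enspace #1.}\ }
\newenvironment{Def}{\head{Definition}}{\par\bigskip}
\newenvironment{Lem}{\head{Lemma}\itshape}{\par\bigskip}
\newenvironment{Pro}{\head{Proposition}\itshape}{\par\bigskip}
\newenvironment{The}{\head{Theorem}\itshape}{\par\bigskip}
\newenvironment{Cor}{\head{Corollary}\itshape}{\par\bigskip}

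\begin{document}

\title[Frame-Independent Localization]{Fermion Pairs -- the Only Systems with Frame-Independent Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Castrigiano the Dirac and the Weyl systems are, apart from some undecided cases, the only irreducible causal systems with real mass and finite spinor dimension. We keep the finite spinor dimension and replace the other assumptions by the mere requirement that a state localized in a bounded region in one frame is so in every frame. A relativistic system admits such a localization if and only if it consists of particle-antiparticle pairs which are massive with spin $\frac12,\frac32,\frac52,\dots$ or massless with helicity $\pm\frac12$. The localization is unique up to a unitary transformation of finite range, and it is causal up to a fixed distance $\delta$. --- If $\delta$ is less than half the reduced Compton wavelength, only Dirac and Weyl fermions occur. This constant is optimal, since spin $\frac32$ appears exactly there. Beyond it the highest possible spin grows linearly with $\delta$. --- If exponential tails of the spatial probability are allowed, pairing and half-integer spin are forced precisely when the decay rate exceeds twice the mass.

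\medskip
{\it Keywords: Localization, causality, frame-independence, half-integer spin, Compton wavelength, functions of exponential type}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a unitary representation of the covering group $\PG$ of the Poincar\'e group. A localization in the sense of Wightman 1962 \cite{W62} provides a projection valued measure (PM) $E$ on every spacelike hyperplane. Following Castrigiano 2017 \cite{C17}, $(W,E)$ is a causal system if
\begin{itemize}
\item[(i)] $W(g)E(\Delta)W(g)^{-1}=E(g\cdot\Delta)$ for $g\in\PG$,
\item[(ii)] $E(\Delta)E(\Gamma)=0$ for spacelike separated flat regions $\Delta,\Gamma$.
\end{itemize}
The main result of \cite{C17} concerns causal systems with non-negative mass-squared operator and finite spinor dimension. Up to certain undecided cases, the irreducible ones are the Dirac systems and the two Weyl systems. The proof lists the systems with causal time evolution (SCT), building on Castrigiano, Leiseifer 2015 \cite{CL15}, and then discards those which do not localize frame-independently. For positive mass the last step needs an analyticity assumption, which \cite[sec.\,28.2]{C17} expects to be superfluous. In Castrigiano, De Rosa, Moretti 2026 \cite[sec.\,7.6]{CDM26} the classification is still quoted with a regularity assumption.

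We determine what becomes of this classification when the light cone is given up. Only (i) and the finite spinor dimension are retained. In place of (ii) we consider three conditions, each of which implies the next, see (\ref{DW}).
\begin{itemize}
\item {\it $\delta$-causality.} $E(\Delta)E(\Gamma)=0$ if the $\delta$-neighborhoods of $\Delta$ and $\Gamma$ in their hyperplanes are spacelike separated. So a wave function may outrun light by the distance $2\delta$.
\item {\it Frame-independence.} A state localized in a bounded region in one frame is localized in a bounded region in every frame.
\item {\it Decay rate $K$.} In every frame the spatial probability of such a state decays like $\e^{-K'r}$ for all $K'<K$.
\end{itemize}
Call a {\it fermion pair} the sum of a positive energy representation and its negative energy counterpart, either massive with spin $j\in\{\frac12,\frac32,\dots\}$ or massless of Weyl type. The results are as follows ($\hbar=c=1$).

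\smallskip
(a) $W$ admits a frame-independent localization if and only if it is a finite sum of fermion pairs (\ref{MAIN}). Every such localization is $\delta$-causal for some $\delta$, and any two of them differ by a unitary transformation of finite range (\ref{CLASS}).

(b) $W$ admits a localization with decay rate $K$ if and only if its constituents of mass less than $K/2$ form fermion pairs (\ref{DECAY}).

(c) If a $\delta$-causal system has only masses $m$ with $m\delta<\frac12$, then it consists of Dirac and Weyl fermions, and its localization agrees with the usual one up to the distance $\delta$ (\ref{DWT}). The constant $\frac12$ is optimal. The least value $\delta_j$ of $m\delta$ which permits the spin $j\ge\frac32$ satisfies (\ref{SPIN})
$$\max\Big\{\frac12,\ \frac j2-\frac{\sqrt3}4\Big\}\ \le\ \delta_j\ \le\ \frac12+\frac\pi4\Big(j-\frac32\Big)$$
The theorem of \cite{C17}, without undecided cases and without the assumption on the mass, is the special case $\delta=0$.

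(d) There are irreducible frame-independent SCT with arbitrarily high spin (\ref{SCT}). Hence the analyticity assumption cannot be dropped from the theorem on frame-independent SCT in \cite[sec.\,28.2]{C17}.

\smallskip
We do not use the list of the SCT. Instead we show in sec.\,\ref{CONT} that the matrices relating the localization to covariant spinor amplitudes continue analytically from one mass shell to the opposite one. That locality links the two shells in this way is known from local quantum physics, see Epstein 1967 \cite{E67} and Buchholz, Epstein 1985 \cite{BE85}. The sign which then excludes integer spin is the one in Pauli 1940 \cite{P40}. The rate $2m$ in (b) appears in Hegerfeldt 1985 \cite{H85}, where positive energy and causal propagation are assumed. The linear growth in (c) recalls the minimal radius $j/m$ of a classical spinning body found by M{\o}ller 1949 \cite{M49}. The construction in sec.\,\ref{SINGLE} factorizes a non-negative function with flat contacts, a device borrowed from the theory of compactly supported wavelets \cite[ch.\,6]{D92}.

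The exact value of $\delta_j$ for $j\ge\frac52$ remains open. The above bounds fix it up to a factor less than $1.6$.

\section{Systems with Finite Spinor Dimension}

We write $g=(\mathfrak a,A)\in\PG=ISL(2,\C)$, $\p=(p_0,p)$, and $\up:=p_0+\sum_kp_k\sigma_k$, so that $\underline{A\cdot\p}=A\up A^*$. The boost along the third axis with rapidity $\rho$ is $A_\rho=\e^{\rho\sigma_3/2}$. For $z\in\C^3$ let $z^2:=\sum_kz_k^2$. We identify $\R^3$ with $\{0\}\times\R^3$.

{\it Type} means exponential type. By the Paley-Wiener-Schwartz theorem, the Fourier transforms of the distributions supported in $\{x\in\R^d:|x|\le\delta\}$ are the entire functions of type $\le\delta$ which are polynomially bounded on $\R^d$. For standard facts on functions of exponential type see \cite{B54}.

\subsection{Weak forms of causality}\label{WFC}
Let $W$ be a continuous unitary representation of $\PG$ on a separable Hilbert space and let $E$ satisfy (i). By Mackey's imprimitivity theorem (see \cite[sec.\,27]{C17}) the state space may be taken to be $L^2(\R^3,\mathcal S)$ with
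\begin{equation}\label{MOM}
\big(W(b,B)\varphi\big)(p)=\e^{-\i bp}D(B)\varphi(B^{-1}\cdot p),\qquad E(\Delta)=\mathcal F\,1_\Delta\,\mathcal F^{-1}
\end{equation}
for $(b,B)\in ISU(2)$ and $\Delta\subset\R^3$. Here $\mathcal F$ is the Fourier transformation and $D$ is a unitary representation of $SU(2)$ on the spinor space $\mathcal S$. From now on a \textbf{system} is such a pair $(W,E)$ with $\dim\mathcal S<\infty$. Conversely, if $W$ satisfies Eq.\,(\ref{MOM}), the PM given there has a unique extension to all spacelike hyperplanes obeying (i), see \cite{CM82}, \cite[sec.\,6.2]{C17}.

A vector $\varphi$ is \textbf{bounded localized} if $E(\Delta)\varphi=\varphi$ for some bounded $\Delta\subset\R^3$. These vectors are dense, and they are entire functions of finite type. For a region $\Delta$ of a spacelike hyperplane let $\Delta^\delta$ be the union of the closed balls in that hyperplane with proper radius $\delta$ and center in $\Delta$.

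\begin{Def}\label{DW}
Let $0\le\delta<\infty$ and $0<K\le\infty$. A system
\begin{itemize}
\item[(a)] is \textbf{$\delta$-causal} if $E(\Delta)E(\Gamma)=0$ whenever $\Delta^\delta$ and $\Gamma^\delta$ are spacelike separated,
\item[(b)] is \textbf{frame-independent} if $W(g)\varphi$ is bounded localized for all $g\in\PG$ and all bounded localized $\varphi$,
\item[(c)] has \textbf{decay rate} $K$ if $\|E(\{|x|>r\})W(g)\varphi\|^2=O(\e^{-K'r})$ as $r\to\infty$ for every $K'<K$, every $g\in\PG$, and every bounded localized $\varphi$.
\end{itemize}
\end{Def}

The $0$-causal systems are the causal ones. (a) implies (b), because a bounded set is spacelike separated from $\{x_0=0,|x|>r\}$ for large $r$. (b) implies (c) for $K=\infty$. In (c) no uniformity is required, and $K$ need not be the best rate.

As in \cite{C17}, $[m,j,\eta]$ is the irreducible representation with mass $m>0$, spin $j$, and sign of energy $\eta$, and $[0,s,\eta]$ is the massless one with helicity $\eta s$. A \textbf{fermion pair} is
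$$[m,j,+]\oplus[m,j,-]\ \text{ with } 2j\text{ odd}\qquad\text{or}\qquad[0,s,+]\oplus[0,s,-]\ \text{ with } s=\pm\tfrac12$$
The pairs with $j=\frac12$ and $s=\pm\frac12$ underlie the Dirac and the Weyl systems. These systems are causal \cite[sec.\,14, 21.1]{C17}.

\begin{Lem}\label{FIN}
For every system, $W$ is a finite orthogonal sum of representations $[m,j,\eta]$ and $[0,s,\eta]$.
\end{Lem}

{\it Proof.} By Eq.\,(\ref{MOM}) the momentum has Lebesgue spectrum of constant multiplicity $\dim\mathcal S$. Write $W=\int^\oplus W_\zeta\,\mathrm d\nu(\zeta)$ with irreducible $W_\zeta$. Those with trivial translations form a null set, since the momentum has no eigenvector. By Wigner's classification each of the others has Lebesgue momentum spectrum, with multiplicity $d_\zeta(p)$ say. For real mass $d_\zeta$ is a positive constant, which is infinite in the case of infinite spin. For imaginary mass $\i\mu$ it vanishes for $|p|<\mu$ and is a positive constant for $|p|>\mu$. By uniqueness of the multiplicity, $\int^\oplus\C^{d_\zeta(p)}\,\mathrm d\nu(\zeta)$ has dimension $\dim\mathcal S$ for almost all $p$. Letting $|p|\to\infty$ one sees that $\nu$ consists of finitely many atoms. So $\sum_\zeta d_\zeta(p)$ is finite and constant. This excludes infinite spin and imaginary mass.\qed

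\subsection{Spinor amplitudes}\label{SA}
Let $V_n$ be the $n$-th symmetric tensor power of $\C^2$. For a $2\times2$ matrix $M$ let $M^{[n]}$ be the restriction of $M^{\otimes n}$ to $V_n$. Put $\epsilon(p):=\sqrt{p^2+m^2}$ and let $\mathcal O^{m,\eta}$ be the shell $p_0=\eta\epsilon(p)$, on which $\eta\up\ge0$. Consider the functions $\phi$ on $\mathcal O^{m,\eta}$ with $\phi(\p)$ in the range of $\up^{[n]}$, and put
\begin{equation}\label{AMP}
\begin{gathered}
\|\phi\|^2:=\int\big\langle\phi(\p),\big((\eta\up)^{[n]}\big)^{-1}\phi(\p)\big\rangle\frac{\mathrm d^3p}{2|p_0|}\\
\big(W^{m,n,\eta}(\mathfrak a,A)\phi\big)(\p):=\e^{\i\mathfrak a\cdot\p}A^{[n]}\phi(A^{-1}\cdot\p)
\end{gathered}
\end{equation}
The inverse is taken on the range. This is the usual spinor realization of $[m,\frac n2,\eta]$ for $m\ge0$. One obtains $[0,-\frac n2,\eta]$ by replacing the matrices $\up$ and $A$ with $p_0-\sum_kp_k\sigma_k$ and $A^{*-1}$. The arguments below are not affected by this replacement, so we do not indicate it.

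Every irreducible constituent of $W$ gives rise to an operator $\Phi$ which intertwines $W$ with some $W^{m,n,\eta}$ and satisfies $\Phi\Phi^*=I$. Since $\Phi$ intertwines the spatial translations,
$$(\Phi\varphi)(\p)=u(\p)\varphi(p)$$
with a measurable $u:\mathcal O^{m,\eta}\to\operatorname{Hom}(\mathcal S,V_n)$. We call $u$ an \textbf{amplitude matrix}. Rotational covariance and $\Phi\Phi^*=I$ mean
\begin{align}
u(B\cdot\p)&=B^{[n]}\,u(\p)\,D(B)^{-1}\label{ROT}\\
u(\p)u(\p)^*&=2|p_0|\,(\eta\up)^{[n]}\label{NORM}
\end{align}
almost everywhere. After averaging over $SU(2)$, Eq.\,(\ref{ROT}) holds everywhere. Two constituents are orthogonal if and only if
\begin{equation}\label{ORTH}
u(\p)\,u'(\p')^*=0
\end{equation}
for almost all $p$, where $\p,\p'$ are the points of the respective shells above $p$.

\section{Continuation to the Opposite Mass Shell}\label{CONT}

Let $\mathcal R$ be the set of the finite sums $\sum_\alpha f_\alpha(p_0)Y_\alpha(p)$ with entire functions $f_\alpha$ and matrix-valued polynomials $Y_\alpha$. Put $T_\kappa:=\{p\in\C^3:|\im p|<\kappa\}$. The \textbf{complex shell} is $\{\p\in\C^4:p_0^2=p^2+m^2\}$.

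\begin{Lem}\label{ID}
Let $\kappa>m\ge0$. A holomorphic function on $\C\times T_\kappa$ which vanishes on $\mathcal O^{m,\eta}$ vanishes on the whole part of the complex shell above $T_\kappa$, in particular on $\mathcal O^{m,-\eta}$.
\end{Lem}

{\it Proof.} Split the function into its even and odd part with respect to $p_0$. On the complex shell it then reads $a(p)+p_0b(p)$ with $a,b$ holomorphic on $T_\kappa$. The equation $a^2=(p^2+m^2)b^2$ holds on $\R^3$ and hence on $T_\kappa$. As $\kappa>m$, the tube contains a zero $p\ne0$ of $p^2+m^2$. Unless $a=b=0$, the left hand side vanishes there to an even order and the right hand side to an odd order.\qed

\begin{Pro}\label{ENT}
Let the system have decay rate $K$. Then every amplitude matrix $u$ with $m<K/2$ agrees almost everywhere with an element of $\mathcal R$.
\end{Pro}

{\it Proof.} (a) The maps $Y$ from the unit sphere into $\operatorname{Hom}(\mathcal S,V_n)$ with the covariance Eq.\,(\ref{ROT}) form a finite dimensional space. Their components in spherical harmonics of each degree are covariant, too. So this space has a basis of harmonic polynomials $Y_\alpha$, homogeneous of degree $d_\alpha$, which is orthonormal for the mean of $\tr(Y^*Y')$ over the sphere. By covariance this trace is constant on the sphere. Therefore
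\begin{equation}\label{EXP}
u(\p)=\sum_\alpha f_\alpha(p_0)Y_\alpha(p),\qquad \tilde f_\alpha(p_0):=(p_0^2-m^2)^{d_\alpha}f_\alpha(p_0)=\tr\big(Y_\alpha(p)^*u(\p)\big)
\end{equation}
with measurable $f_\alpha$ on the half-line $\eta p_0>m$.

(b) We show that $\tilde f_\alpha$ has an entire extension. Fix $m<\kappa<K/2$. For $a\in\R$ and $\lambda>0$ put
$$\vartheta(p):=\e^{-\i ap_3}\sinc^2\big(\lambda\epsilon(p)\big)$$
The second factor is square integrable and entire of type $\le2\lambda$. Hence $\vartheta v$ is localized in the ball with center $(0,0,a)$ and radius $2\lambda$ for every $v\in\mathcal S$. For $\rho\in\N$ define the matrix $w$ by $w(q)v:=\big(W(A_\rho)^{-1}\vartheta v\big)(q)$. By (\ref{DW})(c) it is holomorphic on $T_\kappa$. Since $\Phi$ intertwines the boost,
\begin{equation}\label{BOOST}
\vartheta(p)\,u(\p)=A_\rho^{[n]}\,u(\q)\,w(q),\qquad\p=A_\rho\cdot\q
\end{equation}
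for almost all $\q\in\mathcal O^{m,\eta}$. So there is a null set of radii outside of which, for all $\rho\in\N$, this holds almost everywhere on the sphere $|q|=k$, $q_0=c:=\eta\sqrt{k^2+m^2}$. On that sphere $u(\q)$ is a polynomial in $q$. By Eq.\,(\ref{EXP}) there is a matrix polynomial $Z$ such that
\begin{equation}\label{SPH}
\begin{gathered}
\e^{-\i ap_3}\sinc^2(\lambda p_0)\,\tilde f_\alpha(p_0)=\tr\big(Z(q)w(q)\big)\\
p_0=c\cosh\rho+q_3\sinh\rho,\qquad p_3=c\sinh\rho+q_3\cosh\rho
\end{gathered}
\end{equation}
almost everywhere on the sphere. Take $a=0$ for the rest of this proof.

The trace in Eq.\,(\ref{SPH}) is continuous, and hence on the sphere it depends on $q_3$ only. Insert $q=k(\sin\theta,0,\cos\theta)$ and note $|\im q|=k\,|\sinh\im\theta|$. One obtains an even $2\pi$-periodic holomorphic function on the strip $k\,|\sinh\im\theta|<\kappa$, that is, a holomorphic function of $\cos\theta$. Thus $\sinc^2(\lambda p_0)\tilde f_\alpha(p_0)$ agrees almost everywhere on the interval $|p_0-c\cosh\rho|<k\sinh\rho$ with a function holomorphic inside the ellipse with
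$$\text{center } c\cosh\rho,\qquad\text{semi-axes }\sqrt{k^2+\kappa^2}\,\sinh\rho\ \text{ and }\ \kappa\sinh\rho$$
These intervals cover the half-line. Indeed, given $p_0$ and $\rho$, the radii $k$ whose interval contains $p_0$ form an open set. It contains $|q|$ for $\q=A_\rho^{-1}\cdot(p_0,\sqrt{p_0^2-m^2},0,0)$. So after a change on a null set $\sinc^2(\lambda p_0)\tilde f_\alpha(p_0)$ is real analytic on the half-line and continues into each of the ellipses.

Now $\kappa>m$ means $\sqrt{k^2+\kappa^2}>|c|$. Therefore, for fixed $k$, every disc in $\C$ lies inside the ellipse if $\rho$ is large. Hence $\sinc^2(\lambda p_0)\tilde f_\alpha(p_0)$ is entire. Using two incommensurable values of $\lambda$ one sees that $\tilde f_\alpha$ is entire.

(c) It remains to exclude poles of the $f_\alpha$ at $\mu\in\{m,-m\}$. Assume that the highest order of such a pole is $d\ge1$. Then the value of $(p_0-\mu)^du(\p)$ at $p_0=\mu$ is a harmonic polynomial $Y(p)\ne0$. Choose $\lambda$ with $\sinc(\lambda m)\ne0$. After clearing denominators, (\ref{ID}) shows that Eq.\,(\ref{BOOST}) holds for all $\q$ of the complex shell above $T_\kappa$ with $p_0^2\ne m^2\ne q_0^2$.

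Let $z\in\C^3$ be small with $z^2=0$ and $z_3\ne0$. The point $(\mu,z)$ is a limit of points of the complex shell with $p_0^2\ne m^2$. For $\q=A_\rho^{-1}\cdot(\mu,z)$ one has $q\in T_\kappa$ and $q_0=\mu\cosh\rho-z_3\sinh\rho\ne\pm m$. So the right hand side of Eq.\,(\ref{BOOST}) is bounded near $\q$, whence $Y(z)=0$. By scaling and continuity $Y$ vanishes on the cone $z^2=0$ and is thus divisible by $z^2$. This is impossible for a non-zero harmonic polynomial.\qed

\begin{Pro}\label{PAIR}
Let the system have decay rate $K$. Then the part of $W$ with mass less than $K/2$ is an orthogonal sum of fermion pairs. They can be chosen such that the two amplitude matrices of each pair are the restrictions of a single $u\in\mathcal R$.
\end{Pro}

{\it Proof.} Let $u\in\mathcal R$ be from (\ref{ENT}). Since $\p\mapsto u(\overline\p)^*$ is entire, (\ref{ID}) shows that Eq.\,(\ref{NORM}) in the form
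$$u(\p)u(\p)^*=2\eta^{n+1}p_0\,\up^{[n]}$$
holds on $\mathcal O^{m,-\eta}$ as well. If $n$ is even, the right hand side is there non-positive and not zero, which is absurd. So $n$ is odd, and $u$ satisfies Eq.\,(\ref{NORM}) on both shells.

For bounded localized $\varphi$ and $\q=A^{-1}\cdot\p$ the intertwining relation reads
$$u(\p)\,\big(W(\mathfrak a,A)\varphi\big)(p)=\e^{\i\mathfrak a\cdot\p}A^{[n]}u(\q)\varphi(q)$$
Both sides are holomorphic on $\C\times T_\kappa$ for $m<\kappa<K/2$. By (\ref{ID}) and density, $u$ is therefore an amplitude matrix on the opposite shell, too. Eq.\,(\ref{ORTH}) for two orthogonal copies of $W^{m,n,\eta}$ carries over in the same way. So the multiplicity of $W^{m,n,-\eta}$ in $W$ is at least that of $W^{m,n,\eta}$. By symmetry the two are equal, and the continuations of the positive energy constituents exhaust those of negative energy.

Finally let $m=0$. For $\xi\in\C^2\setminus\{0\}$ define $\p\in\mathcal O^{0,+}$ by $\up=\xi\xi^*$, so that $2p_0=|\xi|^2$. By Eq.\,(\ref{NORM}), $u(\p)=\xi^{\otimes n}\ell(\xi)$ with a linear form $\ell(\xi)$ on $\mathcal S$ of norm $|\xi|$. As $u$ is entire, its rows $U_i=\xi_i^n\ell(\xi)$, $i=1,2$, are power series whose terms have equal degree in $\xi$ and in $\overline\xi$. Because of $\xi_2^nU_1=\xi_1^nU_2$ every term of $U_1$ contains $\xi_1^n$. Hence $U_1=O(|\xi|^{2n})$ for $\xi\to0$. But $\|U_1\|=|\xi|^{n+1}$ if $\xi_2=0$. Thus $n=1$.\qed

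\section{Frame-Independent Systems}\label{FIS}

Let $\mathcal R_\delta\subset\mathcal R$ consist of the sums in which all $f_\alpha$ are of type $\le\delta$ and polynomially bounded on $\R$. Its elements are Fourier transforms of distributions supported in the time segment $[-\delta,\delta]\times\{0\}$.

\begin{Lem}\label{TYPE}
If the system is frame-independent, then $u$ from \emph{(\ref{PAIR})} lies in $\mathcal R_\delta$ for some $\delta$. If the system is $\delta$-causal, then $u\in\mathcal R_\delta$.
\end{Lem}

{\it Proof.} The $f_\alpha$ are polynomially bounded on $\R$, since Eqs.\,(\ref{NORM}), (\ref{EXP}) hold on both shells. Now $w$ is entire of finite type, and for fixed $k>0$ Eq.\,(\ref{SPH}) holds at $q=(\sqrt{k^2-q_3^2},0,q_3)$ for all $q_3\in\C$. So $f_\alpha$ is an entire quotient of functions of finite type. Hence it is of finite type.

Let the system be $\delta$-causal. For $\varsigma=\pm1$ choose $a=\varsigma(\delta+2\lambda)$. Then $\vartheta v$ is localized in a ball $\Delta$ with $\Delta^\delta\subset\{x_0=0,\,\varsigma x_3\ge0\}$. So $A_\rho^{-1}\cdot\Delta^\delta$ lies in the wedge $\{\varsigma x_3\ge|x_0|\}$, which is spacelike separated from $\{x_0=0,\,\varsigma x_3<-\delta\}^\delta$. Therefore $W(A_\rho)^{-1}\vartheta v$ is localized in a bounded part of $\{\varsigma x_3\ge-\delta\}$. This yields
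$$\|w(q)\|\le C\e^{\delta t}\qquad\text{for } q=\big(\sqrt{k^2+t^2},0,-\i\varsigma t\big),\ t\ge0$$
At these points $|\e^{-\i ap_3}|=\e^{-(\delta+2\lambda)t\cosh\rho}$, and $|\sinc(\lambda p_0)|\ge1$ for large $t$. By Eq.\,(\ref{SPH}) there is $N$ with
$$f_\alpha(c\cosh\rho-\i\varsigma t\sinh\rho)=O\big(t^N\e^{(\delta+(\delta+2\lambda)\cosh\rho)\,t}\big),\qquad t\to\infty$$
By the Phragm\'en-Lindel\"of principle, applied to the four quadrants with vertex $c\cosh\rho$, the type of $f_\alpha$ is at most $\big(\delta+(\delta+2\lambda)\cosh\rho\big)/\sinh\rho$. Let $\rho\to\infty$ and $\lambda\to0$.\qed

\begin{Def}\label{FAM}
Let $D$ be a unitary representation of $SU(2)$ on $\mathcal S$. A \textbf{$\delta$-family} for $D$ is a finite family of $u_\iota\in\mathcal R_\delta$, each attached to a fermion pair, with the following properties.
\begin{itemize}
\item Each $u_\iota$ satisfies Eqs.\,(\ref{ROT}), (\ref{NORM}) on both shells of its pair.
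\item Eq.\,(\ref{ORTH}) holds for any two different labels $(\iota,\eta)$, $(\iota',\eta')$.
\item $\dim\mathcal S$ is the sum of the ranks of $\up^{[n_\iota]}$ over all labels $(\iota,\eta)$.
\end{itemize}
\end{Def}

For a $\delta$-family, $\Phi\varphi:=(u_\iota\varphi)_{\iota,\eta}$ is at every $p\ne0$ a co-isometry between spaces of the same finite dimension. So $\Phi$ is unitary from $L^2(\R^3,\mathcal S)$ onto the sum of the spaces Eq.\,(\ref{AMP}). The representation
$$W:=\Phi^{-1}\Big(\bigoplus_{\iota,\eta}W^{m_\iota,n_\iota,\eta}\Big)\Phi$$
satisfies Eq.\,(\ref{MOM}). Thus a $\delta$-family defines a system.

\begin{The}\label{CLASS}
\emph{(a)} The $\delta$-causal systems are exactly the systems defined by $\delta$-families.

\emph{(b)} A system is frame-independent if and only if it is $\delta$-causal for some $\delta$.

\emph{(c)} Let $(W,E)$ be $\delta$-causal and $(W',E')$ be $\delta'$-causal, with $W$ and $W'$ equivalent. Then there is a unitary $S$ such that $W'=SWS^{-1}$ and, for all regions $\Delta$,
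$$SE(\Delta)S^{-1}\le E'(\Delta^{\delta+\delta'}),\qquad S^{-1}E'(\Delta)S\le E(\Delta^{\delta+\delta'})$$
\end{The}

{\it Proof.} In view of (\ref{FIN}), (\ref{PAIR}), (\ref{TYPE}), for (a) and (b) it remains to show that a $\delta$-family defines a $\delta$-causal system. First note that for each member $u$ there is $y\in\mathcal R_\delta$ with $u=\up^{[n]}y$ on both shells. For $m>0$ take $y:=m^{-2n}(2p_0-\up)^{[n]}u$. For $m=0$ take $y:=\big(u(p_0,p)-u(-p_0,p)\big)/(2p_0)$, as Eq.\,(\ref{NORM}) implies $\up\,u(p_0,p)=2p_0u(p_0,p)$ and $\up\,u(-p_0,p)=0$.

Let $\varphi,\varphi'$ be localized in $\Delta,\Delta'\subset\R^3$, and let $g\cdot\Delta^\delta$ and $g'\cdot(\Delta')^\delta$ be spacelike separated. We have to prove $\langle W(g)\varphi,W(g')\varphi'\rangle=0$. By inner regularity let $\Delta,\Delta'$ be compact. Then they may be slightly enlarged, and so we may assume $\mathcal F^{-1}\varphi,\mathcal F^{-1}\varphi'\in C_c^\infty$. The amplitude of $W(g)\varphi$ belonging to $u$ is $\up^{[n]}\chi(\p)$ with
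$$\chi(\p):=\e^{\i\mathfrak a\cdot\p}\,(A^{*-1})^{[n]}\,y(\q)\varphi(q),\qquad g=(\mathfrak a,A),\ \q=A^{-1}\cdot\p$$
This function decreases rapidly on the shells. On $\R^4$ it is the Fourier transform of a distribution supported in $g\cdot([-\delta,\delta]\times\Delta)$. Define $\chi'$ likewise. An event spacelike separated from $\Delta^\delta$ is so from $[-\delta,\delta]\times\Delta$. Using this twice one finds that the two supports are spacelike separated.

Since $n$ is odd, the pair contributes to the scalar product the term
$$\int\big\langle\chi(\p),\up^{[n]}\chi'(\p)\big\rangle\,\mathrm d\mu(\p)$$
where $\mu$ is the signed measure $\mathrm d^3p/(2p_0)$ on $\mathcal O^{m,+}\cup\mathcal O^{m,-}$. The integrand is the Fourier transform of a distribution whose support is a compact set of spacelike vectors. The Fourier transform of $\mu$ is a multiple of the Pauli-Jordan distribution, which vanishes on the spacelike vectors \cite{P40}. So the term vanishes once the former distribution is mollified, and by dominated convergence it is itself zero.

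(c) Choose families $(u_\iota)$, $(u'_\iota)$ attached to the same pairs and put $S:=\Phi'^{-1}\Phi$. By Eq.\,(\ref{AMP}) this is the multiplication by the unitary matrix
$$s(p)=\sum_\iota\ \sum_{p_0=\pm\epsilon_\iota(p)}\frac1{2p_0}\,u'_\iota(\p)^*\,y_\iota(\p)$$
If $f$ is entire of type $\le\delta+\delta'$, then $p\mapsto\big(f(\epsilon(p))-f(-\epsilon(p))\big)/\epsilon(p)$ is so on $\C^3$, because $|\epsilon(p)|\le|p|+m$. Hence $s$ is entire of type $\le\delta+\delta'$. In position space, therefore, $S$ and $S^*$ are convolutions with distributions supported in the ball of radius $\delta+\delta'$. The assertion follows for compact $\Delta\subset\R^3$, and then in general by inner regularity and covariance.\qed

\section{Construction of Frame-Independent Systems}

A change of the unit of length turns a $\delta$-causal system of mass $1$ into a $\delta/m$-causal system of mass $m$. So let $m=1$ in the constructions.

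\subsection{Localization of a single fermion pair}\label{SINGLE}
We use Akhiezer's extension of the Fej\'er-Riesz theorem \cite[7.5.1]{B54}: an entire function of type $\le2\delta$ which is bounded and non-negative on $\R$ equals $|f|^2$ on $\R$ for some entire $f$ of type $\le\delta$.

\begin{Lem}\label{OMEGA}
Let $n$ be odd. Let $\omega$ be an even entire function of type $\le2\delta$ such that $(x+\omega(x))/(x+1)^n$ is entire, and bounded and non-negative on $\R$. Then the fermion pair of mass $1$ and spin $\frac n2$ admits a $\delta$-causal localization.
\end{Lem}

{\it Proof.} Choose $f$ of type $\le\delta$ with $2^n(x+1)^n|f(x)|^2=x+\omega(x)$ on $\R$. As $n$ is odd and $\omega$ is even, $2^n(x-1)^n|f(-x)|^2=x-\omega(x)$. Let $\mathcal S:=V_n\oplus V_n$, $D(B):=B^{[n]}\oplus B^{[n]}$, and
$$u(\p):=\Big(f(p_0)\,(\up+1)^{[n]},\ \ \overline{f(-\overline{p_0})}\,(\up-1)^{[n]}\Big)$$
Then $u\in\mathcal R_\delta$ satisfies Eq.\,(\ref{ROT}). For $\p$ on either shell and $\p':=(-p_0,p)$ one has
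$$(\up\pm1)^2=2(p_0\pm1)\,\up,\qquad(\up\pm1)(\up'\pm1)=\pm2\sum_kp_k\sigma_k$$
The first identity gives $u(\p)u(\p)^*=\big(p_0+\omega(p_0)+p_0-\omega(p_0)\big)\up^{[n]}$, which is Eq.\,(\ref{NORM}). By the second one the two terms of $u(\p)u(\p')^*$ cancel. So $u$ alone is a $\delta$-family, and (\ref{CLASS})(a) applies.\qed

\begin{The}\label{MAIN}
A representation of $\PG$ belongs to a frame-independent system if and only if it is a finite orthogonal sum of fermion pairs. The pair of mass $m$ and spin $j\ge\frac32$ admits a $\delta$-causal localization with $m\delta=\frac\pi2(j-1)$. For $j=\frac32$ it admits one with $m\delta=\frac12$.
\end{The}

{\it Proof.} Necessity holds by (\ref{FIN}), (\ref{PAIR}). The Dirac and Weyl systems being causal, it remains to exhibit $\omega$ in (\ref{OMEGA}) for $n=2j\ge3$. Define $\omega$ by
$$\omega(1)=1,\qquad\omega'(x)=C\int_0^x\cos^{n-2}\big(\tfrac\pi2t\big)\,\mathrm dt=\frac{2C}\pi\int_0^{\sin(\pi x/2)}(1-t^2)^{(n-3)/2}\,\mathrm dt$$
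with $C$ such that $\omega'(1)=1$. Then $\omega$ is even and of type $\frac\pi2(n-2)$, and $|\omega'|\le1$ on $\R$. Hence $x+\omega(x)=\int_{-1}^x(1+\omega')$ is non-decreasing, grows at most linearly, and has a zero of order $n$ at $-1$. So (\ref{OMEGA}) applies with $\delta=\frac\pi4(n-2)$.

For $n=3$ take instead
$$\omega(x):=\cos r+r\sin r,\qquad r^2=x^2-1$$
This is an even entire function of $x$ of type $1$ with $\omega(\pm1)=1$. It satisfies
$$x^2-\omega(x)^2=(x^2-1)^3\Big(\frac{\sin r-r\cos r}{r^3}\Big)^2$$
where the quotient is entire in $x$ and real on $\R$. Hence $x+\omega(x)$ has a triple zero at $-1$, and $|\omega(x)|\le|x|$ for real $|x|\ge1$. For $|x|\le1$ one has $\omega^2\ge x^2$ and, with $r=\i t$, $0\le t\le1$, also $\omega=\cosh t-t\sinh t>0$. Altogether $(x+\omega(x))(x+1)\ge0$ on $\R$. So (\ref{OMEGA}) applies with $\delta=\frac12$.\qed

\subsection{Frame-independent systems with causal time evolution}
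For the rest of the paper put, for $z\in\C\setminus\{0\}$,
\begin{equation}\label{XR}
x(z):=\tfrac12(z+z^{-1}),\qquad r(z):=\tfrac12(z-z^{-1})
\end{equation}
A holomorphic function of $z\ne0$ which is invariant under $z\mapsto1/z$ is an entire function of $x$. If it is invariant under $z\mapsto-1/z$, it is an entire function of $r$.

\begin{Lem}\label{TENS}
Let $l\in\N$ and let $(W,E)$ be a $\delta$-causal system all of whose constituents have mass $1$. Let $H$ be its Hamiltonian. Then there is a $(\delta+\frac\pi4l^2)$-causal system of mass $1$ with spinor representation $D(B)\otimes B^{[2l]}$ and Hamiltonian $H\otimes I$. Its spins arise by coupling those of $W$ with the spin $l$.
\end{Lem}

{\it Proof.} By interpolation at the integers $s=-l,\dots,l$ define holomorphic functions $c_k$ of $z\ne0$ through
$$\Gamma(s,z):=z^s\exp\big(\tfrac{\i\pi}4(2s^2-l^2)(x-1)\big)=\sum_{k=0}^{2l}c_k(z)\,s^k$$
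Insert $z=\pm\e^\beta$. Since $(-1)^s\e^{-\i\pi s^2}=1$, up to a constant factor independent of $s$ one obtains
$$\exp\big(s\beta\pm\tfrac{\i\pi}4(2s^2-l^2)(\cosh\beta-1)\big)$$
The coefficient of $\beta^d$ is a polynomial in $s$ of degree $\le d$. Therefore $c_k$ vanishes at least to the order $k$ at $z=\pm1$. Moreover $c_k(1/z)=(-1)^kc_k(z)$, because $\Gamma(-s,1/z)=\Gamma(s,z)$. So $f_k:=c_k/r^k$ is an entire function of $x$. It is of type $\le\frac\pi4l^2$ and polynomially bounded on $\R$. With the spin matrices $S_i$ on $V_{2l}$ put
$$\gamma(\p):=\sum_{k=0}^{2l}f_k(p_0)\Big(\sum_ip_iS_i\Big)^k\ \in\mathcal R_{\pi l^2/4}$$
This is rotation covariant. Let $\p$ lie on either shell and put $z:=p_0+|p|$, so that $x=p_0$ and $r=|p|$. On the eigenspace of $\sum_ip_iS_i$ for the eigenvalue $s|p|$, the matrices $\gamma(\p)$ and $\up^{[2l]}$ equal $\Gamma(s,z)$ and $z^{2s}$. Hence $\gamma(\p)\gamma(\p)^*=\up^{[2l]}$.

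Let $(u_\iota)$ be a $\delta$-family for $(W,E)$. As $\up\in SL(2,\C)$, the Clebsch-Gordan components of the $u_\iota\otimes\gamma$ form a $(\delta+\frac\pi4l^2)$-family. The matrix $h(p)$ by which $H$ acts is determined by $u_\iota(\p)h(p)=p_0u_\iota(\p)$ on both shells. So the new Hamiltonian acts by $h(p)\otimes I$.\qed

\bigskip
An SCT is a system for which (ii) holds between parallel hyperplanes. Two SCT are unitarily related if, up to equivalence, they are $(W,E)$ and $(SWS^{-1},E)$ with a unitary $S$ commuting with the time translations and the Euclidean motions. By \cite{CL15}, \cite[sec.\,28.1]{C17} every massive SCT is unitarily related to a finite sum of Dirac tensor-systems $(W_N,E_N)$, $N\in\N$. These have the Hamiltonian $H^{\textsc d}\otimes I$ and the spinor representation $D^{\textsc d}(B)\otimes B^{[N-1]}$, where $\textsc d$ refers to the Dirac system. They are irreducible already without the boosts. For $N>1$ the spins of $W_N$ are $\frac N2$ and $\frac N2-1$, each once for either sign of the energy.

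\begin{Cor}\label{SCT}
A massive SCT is unitarily related to a frame-independent one if and only if only odd $N$ occur in its decomposition. In particular, for every $m>0$ and $l\in\N$ there is an irreducible frame-independent SCT with the spins $l\pm\frac12$. It is not unitarily related to a multiple of the Dirac system.
\end{Cor}

{\it Proof.} Even $N$ produce integer spins and are excluded by (\ref{MAIN}). For $N=2l+1>1$ apply (\ref{TENS}) to the Dirac system. The resulting representation is equivalent to $W_N$ and coincides with it on the time translations and the Euclidean motions. So any unitary intertwining the two commutes with the latter.\qed

\section{Decay of the Spatial Probability}

\begin{Lem}\label{NW}
The Newton-Wigner localization of $[m,j,\eta]$ has decay rate $2m$.
\end{Lem}

{\it Proof.} This system is given by Eq.\,(\ref{MOM}) and
$$\big(W(\mathfrak a,A)\varphi\big)(p)=\sqrt{q_0/p_0}\,\e^{\i\mathfrak a\cdot\p}R^{[2j]}\varphi(q),\qquad R=\frac{\big(m+\eta(2p_0-\up)\big)A+(m+\eta\up)A^{*-1}}{2\sqrt{m+\eta p_0}\,\sqrt{m+\eta q_0}}$$
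Here $\p=(\eta\epsilon(p),p)$, $\q=A^{-1}\cdot\p$, and $R$ is the Wigner rotation $Q(\p)^{-1}AQ(\q)$ for $Q(\p)=(m+\eta\up)/\sqrt{2m(m+\eta p_0)}$. Let $\kappa<m$. On $T_\kappa$ the function $\epsilon$ is holomorphic with
$$\re\epsilon(p)\ge\big(|\re p|^2+m^2-\kappa^2\big)^{1/2}$$
So its gradient is bounded, and hence $\p(p)-\p(\re p)$ is bounded. Moreover $\eta\re\p$ lies in the forward cone, whence $\eta\re p_0$ and $\eta\re q_0$ exceed a positive multiple of $1+|p|$. Therefore the factor in front of $\varphi(q)$ is holomorphic and bounded on $T_\kappa$.

Let $\varphi$ be localized in $\{|x|\le b\}$, so that $\|\partial^\beta\varphi\|\le b^{|\beta|}\|\varphi\|$. By Taylor's formula $|\varphi(q(p))|\le M(q(\re p))$ on $T_\kappa$, where $M:=\sum_\beta C^{|\beta|}|\partial^\beta\varphi|/\beta!\in L^2$ with a suitable constant $C$. On $\R^3$ the Jacobian $q_0/p_0$ of $p\mapsto q$ is bounded away from $0$. Thus $W(\mathfrak a,A)\varphi$ is holomorphic on $T_\kappa$ with uniformly bounded $L^2$-norms on the planes of constant $\im p$. By \cite[Theorem IX.13]{RS75} its position wave function, multiplied by $\e^{\kappa'|x|}$, is square integrable for all $\kappa'<\kappa$.\qed

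\begin{The}\label{DECAY}
Let $0<K\le\infty$. A representation of $\PG$ belongs to a system with decay rate $K$ if and only if it is a finite orthogonal sum of fermion pairs and of arbitrary representations $[m,j,\eta]$ with $2m\ge K$.
\end{The}

{\it Proof.} The condition is necessary by (\ref{FIN}), (\ref{PAIR}), and sufficient by (\ref{MAIN}), (\ref{NW}).\qed

\bigskip
So for a massive boson no localization with finite spinor dimension has a better decay rate than that of Newton and Wigner, even if its antiparticle or further particles are added.

\section{Spin and the Violation of Causality}

Let $\delta_j$ be the infimum of $m\delta$ over all $\delta$-causal systems which contain a constituent of mass $m>0$ and spin $j$.

\begin{Lem}\label{FF}
Let a $\delta$-causal system contain the fermion pair of mass $1$ and spin $\frac n2$. Then there is a holomorphic function $F$ on $\C\setminus\{0\}$ such that
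\begin{itemize}
\item[(a)] $|F(z)|\le C(|z|+|z|^{-1})^N\e^{\delta|\im x(z)|}$ for some $C,N$,
\item[(b)] $\dfrac{|F(z)|^2}{1+z^2}+\dfrac{|F(-1/z)|^2}{1+z^{-2}}\le1$ for real $z$, and $F(1)=\sqrt2$,
\item[(c)] $F$ vanishes at least to the order $n$ at $z=-1$.
\end{itemize}
\end{Lem}

{\it Proof.} Let $u\in\mathcal R_\delta$ belong to the pair. Put $\p(z):=(x,0,0,r)$ with Eq.\,(\ref{XR}), so that $\up(z)=\operatorname{diag}(z,1/z)$. For real $z$, the points $\p(z)$ and $\p(-1/z)$ lie on opposite shells above the same $p$. Define
$$v(z):=z^{-(n-1)/2}\Big(\tfrac1{\sqrt2}\tbinom1z\Big)^{\otimes n},\qquad v_0:=\tfrac1{\sqrt2}\,u(\p(1))^*v(1),\qquad F(z):=v(z)^{\mathrm T}u(\p(z))\,v_0$$
Then (a) is clear. For real $z$, Eq.\,(\ref{NORM}) gives $\|u(\p(z))^*v(z)\|^2=2xz=1+z^2$. By Eq.\,(\ref{ORTH}) these vectors for $z$ and $-1/z$ are orthogonal. So $v_0$ is a unit vector, $F(1)=\sqrt2$, and (b) is Bessel's inequality.

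As to (c), let $e_\pm:=\frac1{\sqrt2}\binom1{\pm1}$ and $B:=\e^{\i\theta\sigma_1/2}$. Since $v(1)=e_+^{\otimes n}$, Eq.\,(\ref{ROT}) yields $D(B)v_0=\e^{\i n\theta/2}v_0$. On the part $p_1=0$ of $\mathcal O^{1,-}$ consider the real analytic function
$$L(p_2,p_3):=\big\langle e_-^{\otimes n},(1-\up^{-1})^{[n]}\,u(\p)\,v_0\big\rangle$$
The rotation $B$ turns the $(p_2,p_3)$-plane by the angle $\theta$ and multiplies $L$ by $\e^{-\i n\theta}$. So the Taylor series of $L$ at $0$ has no term of degree less than $n$. At $\p(z)$, $z<0$, one has $1-\up^{-1}=(1-1/z)\operatorname{diag}(1,-z)$ and hence
$$L(0,r)=(1-1/z)^nz^{(n-1)/2}F(z)$$
As $r(-1)=0$, (c) follows.\qed

\begin{The}\label{SPIN}
For $j=\frac32,\frac52,\dots$ one has
$$\max\Big\{\frac12,\ \frac j2-\frac{\sqrt3}4\Big\}\ \le\ \delta_j\ \le\ \frac12+\frac\pi4\Big(j-\frac32\Big)$$
In particular $\delta_{3/2}=\frac12$, and this value is attained.
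\end{The}

{\it Proof.} For the upper bound start from the spin $\frac32$ system of (\ref{MAIN}) and apply (\ref{TENS}) with $l=1$ successively $j-\frac32$ times. For the lower bounds let $m=1$, $n=2j\ge3$, and take $F$ from (\ref{FF}).

(a) The functions
$$\xi_1:=\frac{F(z)-F(-1/z)}{z+1/z},\qquad\xi_2:=F(z)-z\,\xi_1$$
are holomorphic for $z\ne0$ and invariant under $z\mapsto-1/z$. So they are entire functions of $r$. They are of type $\le\delta$, since $|x|\le|r|+1$. From $F(z)=z\xi_1+\xi_2$ and $F(-1/z)=-\xi_1/z+\xi_2$ one finds that (\ref{FF})(b) reads $|\xi_1|^2+|\xi_2|^2\le1$ for real $r$. Hence $|\xi_1-\xi_2|\le\sqrt2$ on $\R$.

Now $F(1)=\sqrt2$ and $F(-1)=0$ give $\xi_1(0)=1/\sqrt2$. Further, $F'(-1)=0$ and $r'(-1)=1$ give $(\xi_1-\xi_2)'(0)=\xi_1(0)$. Bernstein's inequality \cite[11.1.2]{B54} states $|f'|\le\delta\sup_\R|f|$ on $\R$ for entire $f$ of type $\le\delta$. Thus $1/\sqrt2\le\sqrt2\,\delta$, that is, $\delta\ge\frac12$.

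(b) Put $G(x):=F(z)F(1/z)/(2x)$. This function of $x$ is holomorphic up to a possible simple pole at $0$. It satisfies $G(1)=1$ and $|G(x)|\le1$ for real $|x|\ge1$. It vanishes at least to the order $n$ at $-1$, because $x+1=(z+1)^2/(2z)$. After subtracting the polar part, $G$ is of type $\le2\delta$ and bounded on $\R$. Hence $|G(x)|\le C\e^{2\delta|\im x|}$ for $|x|\ge1$. For $t$ in the unit disc put
$$x:=\frac{4t}{1+t^2}-1,\qquad M:=2\,\frac{1-t^2}{1+t^2},\qquad\Psi(t):=G(x)\,\e^{-2\delta M}\,t^{-n}\,\frac{t-t_0}{1-t_0t}$$
where $t_0:=2-\sqrt3$ corresponds to $x=0$. Since $M\pm\i(x+1)=2(1\pm\i t)/(1\mp\i t)$ has positive real part, $\re M\ge|\im x|$. So $\Psi$ is holomorphic and bounded in the disc. For $|t|=1$, $t\ne\pm\i$, $M$ is imaginary and $x$ is real with $|x|\ge1$. Therefore $|\Psi|\le1$ on the circle and consequently in the disc.

Finally $\Psi$ is holomorphic at $t=1$ with $\Psi(1)=1$, whence $\re\Psi'(1)\ge0$. At $t=1$ one has $\mathrm dx/\mathrm dt=0$ and $\mathrm dM/\mathrm dt=-2$. Thus
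$$0\le\Psi'(1)=4\delta-n+\frac{1+t_0}{1-t_0}=4\delta-2j+\sqrt3$$
which is the remaining bound.\qed

\begin{The}\label{DWT}
Let $(W,E)$ be a $\delta$-causal system with $m\delta<\frac12$ for each of its masses $m$. Then there is a localization $E_0$ such that $(W,E_0)$ is a finite orthogonal sum of Dirac and Weyl systems and
$$E(\Delta)\le E_0(\Delta^\delta),\qquad E_0(\Delta)\le E(\Delta^\delta)$$
for all regions $\Delta$. The assertion is false for $m\delta=\frac12$. For $\delta=0$ it says that every causal system of finite spinor dimension is a finite orthogonal sum of Dirac and Weyl systems.
\end{The}

{\it Proof.} By (\ref{MAIN}) and (\ref{SPIN}), $W$ is a finite sum of Dirac and Weyl representations. Apply (\ref{CLASS})(c) with $\delta'=0$ to the corresponding sum of Dirac and Weyl systems. For $m\delta=\frac12$ the spin $\frac32$ system of (\ref{MAIN}) is a counterexample.\qed

\bigskip
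In conclusion we note that the finite spinor dimension cannot simply be omitted. Let $\Pi$ be a unitary representation of $SL(2,\C)$ whose restriction to $SU(2)$ contains the spin $\frac12$. Then $(W^{\textsc d}\otimes\Pi,E^{\textsc d}\otimes I)$ satisfies (i) and (ii), and it contains the spin $0$. This parallels the failure of the connection between spin and statistics for infinite-component fields, see Streater 1967 \cite{S67}.

\section*{List of Notions and Symbols}

\noindent
system, bounded localized, $\Delta^\delta$, fermion pair \hfill sec.\,\ref{WFC}\\
$\delta$-causal, frame-independent, decay rate \hfill (\ref{DW})\\
$V_n$, $M^{[n]}$, $\mathcal O^{m,\eta}$, amplitude matrix \hfill sec.\,\ref{SA}\\
$\mathcal R$, $T_\kappa$, complex shell \hfill sec.\,\ref{CONT}\\
$\mathcal R_\delta$, $\delta$-family \hfill sec.\,\ref{FIS}, (\ref{FAM})

\end{document}
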